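\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ol}{\overline}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title[Maximal orbit closures]{A short proof of normality of maximal
orbit closures for Euclidean quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
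Bobi\'nski proved that a maximal orbit of representations of a
Euclidean quiver has a closure which is a normal complete
intersection. We give a short proof, in any characteristic, from the
standard description of the representations and Serre's criterion.
The method also yields his extension of the theorem to tame
concealed-canonical algebras.
\end{abstract}

\maketitle

\section*{Introduction and the main results}

We fix an algebraically closed field $k$ of arbitrary characteristic.
Representations are finite dimensional, and Euclidean quivers are
assumed to have no oriented cycles.

The representations of a quiver with dimension vector $\bd$ form an
affine space $\rep(\bd)$, on which $\GL(\bd)$ acts by base change. An
orbit $\calO(M)$ is \emph{maximal} if it does not lie in the closure
of another orbit. A subvariety of $\rep(\bd)$ is a \emph{complete
intersection} if its ideal is generated by as many polynomials as its
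codimension. Orbit closures are normal and Cohen--Macaulay for Dynkin
quivers of types $\mathbb{A}$ and $\mathbb{D}$~\cite{BZ}, while both
properties can fail for the Kronecker quiver~\cite{Z03}.
Bobi\'nski~\cite{Bob} showed that they do not fail for maximal orbits
of Euclidean quivers. Our aim is a short proof of his theorem.

\begin{maintheorem} \label{main}
For a Euclidean quiver, the closure of every maximal orbit is a
normal complete intersection, and hence Cohen--Macaulay.
\end{maintheorem}

This covers the orbits of all indecomposable
representations~\cite[Corollary~3.6]{R80}. The translation to
varieties of modules over tame hereditary algebras is provided
by~\cite{Bo91}.

The proof in~\cite{Bob}, the only one we know of, rests on King's
moduli theory~\cite{King}, a spanning theorem for
semi-invariants~\cite{Dom}, a formula for their
differentials~\cite{RZ}, a dimension formula for strata, the
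classification of maximal orbits, and Zwara's theorem that an orbit
closure is smooth along its orbits of codimension one~\cite{Z05a}.
Our proof of Theorem~\ref{main} uses none of these. It is built on
three observations, where $\calO(M)$ is maximal but not open.
\begin{enumerate}
\item
The determinant of one matrix pencil is a binary form whose roots
record the regular composition factors of a representation. This
leads directly to equations for $\ol{\calO(M)}$.

\item
At a general non-regular solution $U \oplus I$, with $I$
preinjective, a dimension count on $\Ext^1(I, U)$ forces $I$ to have
defect one. The equations are then \emph{linear} on this space. This
gives the codimension, reducedness, and smoothness at such points all
at once.

\item
Every regular solution other than $M$ arises by splitting an exact
sequence whose middle term is again a solution. This identifies the
solution set, and it reduces smoothness along regular orbits of
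codimension one to a short tangent space computation.
\end{enumerate}

Several ingredients are borrowed. The equations are essentially those
of~\cite{Bob}. So are the separate treatment of regular and
non-regular points, the idea of testing differentials on
$\Ext^1(I, U)$, and the Euler form estimate for that space.
Determinantal semi-invariants are due to Schofield~\cite{Sch}; for
one-parameter families of them in the present setting compare
\cite{R80, DL}. Lemma~\ref{smooth} is a special case of a criterion
of Zwara~\cite[Section~3]{Z05b}, which we reprove by his method.
Lemma~\ref{tube} is a variant of Ringel's description of maximal
orbits~\cite[Theorem~3.5]{R80}.

The argument also gives the generalization obtained in~\cite{Bob}.
Call a dimension vector $\bd$ \emph{singular} if
$\langle \bd, \bd \rangle = 0$ and some dimension vector
$\bx \leq \bd$ satisfies $\langle \bx, \bx \rangle = 0$ and
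$|\langle \bx, \bd \rangle| = 2$, where $\langle -, - \rangle$ is the
Euler form. We write $\tau$ for the Auslander--Reiten translation.

\begin{maintheorem} \label{general}
Over a tame concealed-canonical algebra, let $M$ be a $\tau$-periodic
module whose orbit is maximal. The variety $\ol{\calO(M)}$ is a
complete intersection, and it fails to be normal exactly when
$\bdim M$ is singular and $\tau M \simeq M$.
\end{maintheorem}

Section~\ref{s:quivers} lists the facts we quote for Euclidean
quivers. Sections~\ref{s:varieties}--\ref{s:tube} prepare the proof
of Theorem~\ref{main}, which is given in Section~\ref{s:proof}.
Section~\ref{s:general} is needed only for Theorem~\ref{general}.

\section{Representations of Euclidean quivers} \label{s:quivers}

Until Section~\ref{s:general} the quiver is Euclidean. Put
$[X, Y] := \dim \Hom(X, Y)$ and $[X, Y]^i := \dim \Ext^i(X, Y)$, and
call $X$ \emph{rigid} if $[X, X]^1 = 0$. The Euler form
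$\langle X, Y \rangle = [X, Y] - [X, Y]^1$ depends only on dimension
vectors. Its quadratic form is positive semidefinite, with radical
generated by a sincere dimension vector $\bh$. The \emph{defect} is
$\partial \bx := \langle \bh, \bx \rangle = -\langle \bx, \bh
\rangle$. A representation is preprojective, regular or preinjective
if all its indecomposable summands have negative, zero or positive
defect, respectively. We use the following standard facts;
see~\cite[\S\S7--9]{CB} and~\cite[3.6]{R84}.

\begin{enumerate}
\item[(F1)]
If $P$ is preprojective, $R$ regular and $I$ preinjective, then
\[
[R, P] = [I, R] = [I, P] = 0 = [P, R]^1 = [R, I]^1.
\]

\item[(F2)]
The regular representations form an exact abelian subcategory closed
under extensions. It is a direct sum of \emph{tubes} $\calR_\lambda$,
$\lambda \in \bbP^1$. The tube $\calR_\lambda$ is equivalent to the
category of nilpotent representations of an oriented cycle with
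$r_\lambda$ vertices, and the dimension vectors of its simple objects
add up to $\bh$. For regular $X$ and $Y$ we have
$[X, Y]^1 = [Y, \tau X] = [\tau^- Y, X]$.

\item[(F3)]
There are a projective $P$ with $\langle P, \bh \rangle = 1$, a
preprojective $L$, and maps $u, v \colon P \to L$ with the following
property. For each $\lambda = (x : y) \in \bbP^1$ the map $xu + yv$
is injective, and its cokernel $C_\lambda$ lies in $\calR_\lambda$
and has dimension vector $\bh$.

\item[(F4)]
Non-regular indecomposable representations are rigid.
\end{enumerate}

Lengths, tops, socles and composition factors of regular
representations are always taken in the category of regular
representations. Number the simple objects of $\calR_\lambda$ as
$S_{\lambda, j}$, with $j \in \bbZ$ read modulo $r_\lambda$, so that
$\tau S_{\lambda, j} = S_{\lambda, j - 1}$. We omit $\lambda$ when
the tube is fixed. The indecomposable objects of a tube are the
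uniserial objects $R_{b, a}$, $b < a$, with composition factors
$S_{b + 1}, \ldots, S_a$ from the socle to the top. Such an object is
rigid if and only if $a - b < r$. A rigid object of a tube is
determined by its composition factors, because it has an open orbit
as a representation of the cycle.

For regular $N$, let $N_\lambda$ be its part in $\calR_\lambda$, let
$n_{\lambda, j}(N)$ be the multiplicity of $S_{\lambda, j}$ as a
composition factor, and put $m_\lambda(N) := \min_j n_{\lambda,
j}(N)$. By (F2) and additivity,
\begin{equation} \label{euler}
\langle R_{b, a}, N \rangle = n_a(N) - n_b(N).
\end{equation}
Hence the numbers $p_{\lambda, j} := n_{\lambda, j}(N) -
m_\lambda(N)$ depend only on $\bd = \bdim N$. So does
$p := \sum_\lambda m_\lambda(N)$, since
\begin{equation} \label{decomposition}
\bd = p \bh + \sum_{\lambda, j} p_{\lambda, j} \bdim S_{\lambda, j}.
\end{equation}

\section{Varieties of representations} \label{s:varieties}

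Recall that $\dim \calO(N) = \dim \GL(\bd) - [N, N]$. We call $E$ a
\emph{gluing} of $N$ if there is a non-split exact sequence
$0 \to U \to E \to W \to 0$ with $N \simeq U \oplus W$. In this case
$N \in \ol{\calO(E)}$ and $N \not\simeq E$, so
$\dim \calO(N) < \dim \calO(E)$. In particular, a representation with
maximal orbit has no gluing.

\begin{lemma} \label{smooth}
If $M$ is a gluing of $N$ and $\dim \calO(N) = \dim \calO(M) - 1$,
then $N$ is a smooth point of $\ol{\calO(M)}$.
\end{lemma}

\begin{proof}
A tangent vector $\zeta$ to $\ol{\calO(M)}$ at $N$ gives a
representation $N + \varepsilon \zeta$ over the dual numbers, hence a
class $\bar\zeta \in \Ext^1(N, N)$. The vectors with $\bar\zeta = 0$
are coboundaries, and these form a space of dimension
$\dim \calO(N)$. So it suffices to place all $\bar\zeta$ in a line.

Suppose that $[Y, N] = [Y, M]$. The space $\Hom(Y, N')$ is the kernel
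of a matrix depending polynomially on $N'$, and this matrix has the
same rank $\rho$ at $N$ as on $\calO(M)$. Its minors of size
$\rho + 1$ vanish on $\ol{\calO(M)}$, hence at
$N + \varepsilon \zeta$. Therefore every map $Y \to N$ lifts to
$N + \varepsilon \zeta$, that is, the pull-back of $\bar\zeta$ along
it is zero. Dually, if $[N, Y] = [M, Y]$, then every push-out of
$\bar\zeta$ along a map $N \to Y$ is zero.

Let $0 \to U \to M \to W \to 0$ be non-split, with $N = U \oplus W$.
We write $1 = [N, N] - [M, M]$ as
\[
([U, N] - [U, M]) + ([W, N] - [W, M]) + ([N, M] - [M, M]).
\]
The three terms are non-negative by left exactness of $\Hom$. The
second one is the dimension of the kernel $K$ of
$\Ext^1(W, U) \to \Ext^1(W, M)$, which contains the class of our
sequence. Thus $\dim K = 1$, $[U, N] = [U, M]$ and $[N, M] = [M, M]$.
Dually, $[N, W] = [M, W]$. So $\bar\zeta$ is killed by $U \to N$ and
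by $N \to W$, which means that it lies in the summand $\Ext^1(W, U)$
of $\Ext^1(N, N)$. It is also killed by $N \to U \to M$, so it lies
in $K$.
\end{proof}

\section{Semi-invariants} \label{s:semi}

Let $V$ be regular with $\langle V, \bd \rangle = 0$, and fix a
projective resolution $0 \to P_1 \to P_0 \to V \to 0$. For
$N \in \rep(\bd)$ the map $\Hom(P_0, N) \to \Hom(P_1, N)$ is a square
matrix with kernel $\Hom(V, N)$. Its determinant $c^V(N)$ is a
semi-invariant, whose weight depends only on $\bdim V$. It vanishes
at $N$ if and only if $\Hom(V, N) \neq 0$.

\begin{lemma} \label{degree}
Let $\bdim U + \bdim W = \bd$, and let $N_\xi :=
\left[\begin{smallmatrix} U & \xi \\ 0 & W \end{smallmatrix}\right]$
be the extension of $W$ by $U$ given by a cocycle $\xi$. Then
$c^V(N_\xi)$ is homogeneous in $\xi$ of degree
$\langle V, W \rangle$.
\end{lemma}

\begin{proof}
The matrix defining $c^V(N_\xi)$ is block triangular, and $\xi$
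enters only the off-diagonal block, linearly. Replacing $\xi$ by
$t \xi$ amounts to multiplying $[P_0, W]$ columns by $t$ and
$[P_1, W]$ rows by $t^{-1}$.
\end{proof}

For $\lambda \in \bbP^1$ choose a linear form
$\ell_\lambda \in k[x, y]$ with root $\lambda$.

\begin{proposition} \label{pencil}
Let $\bd$ be as in~\eqref{decomposition}. There is a map $\Phi$ from
$\rep(\bd)$ to the binary forms of degree $p$, whose coefficients are
linear combinations of the functions $c^{C_\lambda}$, such that
$\Phi(N) = 0$ for non-regular $N$, and $\Phi(N)$ is a non-zero
multiple of $\prod_\lambda \ell_\lambda^{m_\lambda(N)}$ for regular
$N$.
\end{proposition}

\begin{proof}
Take a projective resolution $0 \to P_1 \to P_0 \to L \to 0$ and lift
$u$ and $v$ to maps $P \to P_0$. This gives resolutions
$0 \to P_1 \oplus P \to P_0 \to C_\lambda \to 0$ in which only the
component $P \to P_0$ depends on $(x, y)$, and it does so linearly.
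Hence, for any $N$ of defect zero, the determinants
$c^{C_\lambda}(N)$ are the values of a binary form $D(N)$ of degree
$\langle P, N \rangle$.

If $N$ is not regular, it has a preinjective summand $I \neq 0$. Then
$[C_\lambda, I] \geq \partial I > 0$ for all $\lambda$, so
$D(N) = 0$. If $N$ is regular, then $D(N_\lambda)$ has no root other
than $\lambda$. Since $D$ is multiplicative on direct sums, up to a
non-zero scalar we have
\begin{equation} \label{product}
D(N) = \prod_\lambda \ell_\lambda^{\langle P, N_\lambda \rangle},
\qquad
\langle P, N_\lambda \rangle = m_\lambda(N) + \sum_j p_{\lambda, j}
\langle P, S_{\lambda, j} \rangle.
\end{equation}
The last sum is non-negative and depends only on $\lambda$ and $\bd$.
Dividing $D$ by the corresponding fixed form gives $\Phi$. The claim
about the coefficients follows by interpolation.
\end{proof}

\section{Gluings in a tube} \label{s:tube}

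Let $N$ be an object of a tube of rank $r$ with
$m := \min_j n_j(N) > 0$, and put
$J := \{ j \in \bbZ : n_j(N) = m \}$. A \emph{test object} for $N$ is
an object $V = R_{b, a}$, where $b < a$ are consecutive elements of
$J$. It has length at most $r$, and $\langle V, N \rangle = 0$
by~\eqref{euler}.

\begin{lemma} \label{tube}
\begin{enumerate}
\item
Some test object $V$ satisfies $\Hom(V, N) \neq 0$.

\item
Let $V = R_{b, a}$ be such a test object, and assume that
$\Hom(V, E) = 0$ for every gluing $E$ of $N$. Then
$N \simeq R_{b, a - 1 + mr} \oplus W$ with $W$ rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j \in J$. As $S_j$ is a composition factor of $N$, some
uniserial subobject of $N$ has top $S_j$. It is a quotient of
$R_{i, j}$ for a sufficiently small $i \in J$, and $R_{i, j}$ is
filtered by test objects.

(2) Write $N = X \oplus W$, where $X = R_{i, j - 1}$ is a longest
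indecomposable summand. Let its length be $m'r + s$ with
$0 \leq s < r$. Then $n_l(X) = m' + 1$ for
$l \equiv i + 1, \ldots, i + s$, and $n_l(X) = m'$ otherwise, in
particular for $l = i$ and $l = j$. The object $\tau^- X$ has top
$S_j$, the object $\tau X$ has socle $S_i$, and no indecomposable
summand of $W$ is longer than they are. Hence
\begin{equation} \label{ext}
[W, X]^1 = [\tau^- X, W] = n_j(W), \qquad
[X, W]^1 = [W, \tau X] = n_i(W).
\end{equation}
One of $X$ and $W$ receives a non-zero map from $V$. By assumption,
every extension with that one as subobject and the other as quotient
splits. So one of the numbers in~\eqref{ext} is zero, which forces
$m' = m$. Thus $n_l(X) = m$ and $n_l(W) = 0$ for all $l \in J$.

It follows that $\Hom(V, W) = 0$ and $\langle V, X \rangle = 0$, so
both $\Hom(V, X)$ and $\Ext^1(V, X)$ are non-zero. In a gluing $E$ of
$N$, the object $X$ would be a subobject or a quotient. Then
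$\Hom(V, E) \neq 0$ or $\Ext^1(V, E) \neq 0$, and these conditions
are equivalent since $\langle V, E \rangle = 0$. Therefore $N$ has no
gluing at all.

Now~\eqref{ext} gives $i, j \in J$. The indecomposable summands of
$W$ miss the factor $S_i$, so they are rigid, and $W$ is rigid
because it has no gluing. Moreover, $i + 1, \ldots, i + s \notin J$
and $i + s + 1 \equiv j$, so $i$ and $i + s + 1$ are consecutive in
$J$. The image of a non-zero map $V \to X$ is some $R_{l, a}$ with
$b \leq l < a$ and with socle $S_{i + 1}$. Then $l \equiv i$ lies in
$J$, so $l = b$. Hence $i \equiv b$ and $s + 1 = a - b$, that is,
$X \simeq R_{b, a - 1 + mr}$.
\end{proof}

\section{Proof of Theorem~\ref{main}} \label{s:proof}

Let $\calO(M) \subseteq \rep(\bd)$ be maximal. If $M$ is rigid, then
$\ol{\calO(M)} = \rep(\bd)$ and we are done. Otherwise, as $M$ has no
gluing, some indecomposable summand $X$ of $M$ is not rigid. By (F4)
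it lies in a tube, and its length is at least the rank of the tube.
So $\bdim X - \bh$ is the dimension vector of a regular
representation. By (F1), for non-zero preprojective $P'$ and
preinjective $I$ we get
$\langle X, P' \rangle \leq \partial P' < 0$ and
$\langle I, X \rangle \leq -\partial I < 0$. Such summands would
produce a gluing of $M$. Hence $M$ is regular, and $p \geq 1$
in~\eqref{decomposition}.

Let $\lambda_1, \ldots, \lambda_q$ be the points with
$m_\lambda(M) > 0$; note that $q \leq p$. For each of them choose a
test object $V_i$ for $M_{\lambda_i}$ with $\Hom(V_i, M) \neq 0$. The
evaluations $\phi_1, \ldots, \phi_q$ at these points are independent
linear functionals on the binary forms of degree $p$, and they kill
$\Phi(M)$. Extend them to a basis $\phi_0, \ldots, \phi_p$ of all
functionals such that $\phi_1, \ldots, \phi_p$ kill $\Phi(M)$. Define
semi-invariants
\[
f_i := c^{V_i} \quad (1 \leq i \leq q), \qquad
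f_i := \phi_i \circ \Phi \quad (i = 0 \text{ or } q < i \leq p).
\]
Let $\calZ$ be the zero set of $f_1, \ldots, f_p$, and $\calZ_0$ the
zero set of $f_0, \ldots, f_p$.

If $N \in \rep(\bd)$ is regular and $f_i(N) = 0$ for some
$1 \leq i \leq q$, then the top of $V_i$ is a composition factor of
$N$. Its multiplicity is $m_{\lambda_i}(N)$, because the set $J$
depends only on $\bd$. So $\phi_i(\Phi(N)) = 0$. Consequently,
$\Phi(N) \in k \Phi(M)$ for all $N \in \calZ$, and
Proposition~\ref{pencil} shows:
\begin{enumerate}
\item[(Z1)]
$\calZ_0$ is the set of non-regular points of $\calZ$;

\item[(Z2)]
a regular $N$ lies in $\calZ$ if and only if it has the same
composition factors as $M$ and $\Hom(V_i, N) \neq 0$ for all $i$.
\end{enumerate}
In particular $\ol{\calO(M)} \subseteq \calZ$. The set $\calZ_0$ is
not empty: the semisimple representation lies in $\ol{\calO(M)}$, and
it has an injective summand because $\bd$ is sincere.

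\begin{proposition} \label{nonregular}
Every irreducible component of $\calZ_0$ contains a point at which
$df_0, \ldots, df_p$ are linearly independent.
\end{proposition}

\begin{proof}
Among the points lying on the given component and on no other, choose
$N$ with orbit of largest dimension. Then $N$ has no gluing in
$\calZ_0$, since every component containing a gluing of $N$ also
contains $N$.

Write $N = U \oplus I$, where $I \neq 0$ is preinjective and $U$ has
no preinjective summands. Let $H$ be a space of cocycles mapping
isomorphically onto $\Ext^1(I, U)$. For $0 \neq \xi \in H$ the
representation $N_\xi$ is a gluing of $N$. So the $p + 1$ polynomials
$\xi \mapsto f_i(N_\xi)$ on $H$ have the origin as their only common
zero, and Krull's theorem gives $\dim H \leq p + 1$. On the other
hand, $[I, U] = 0$ gives
\begin{equation} \label{estimate}
\dim H = -\langle I, U \rangle
= \langle I, I \rangle + p \, \partial I
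- \langle I, \bd - p \bh \rangle
\geq 1 + p \, \partial I.
\end{equation}
Here $\langle I, I \rangle \geq 1$ because $\partial I \neq 0$, and
$\langle I, \bd - p \bh \rangle \leq 0$ by~\eqref{decomposition} and
(F1). Therefore $\partial I = 1$ and $\dim H = p + 1$.

As $V_i$ has length at most the rank of its tube, (F1) gives
\[
0 \leq \langle V_i, I \rangle \leq \langle \bh, I \rangle
= \langle C_\lambda, I \rangle = 1.
\]
By Lemma~\ref{degree}, our $p + 1$ polynomials, which vanish at the
origin, are linear forms on $H$. They have no other common zero, so
they are linearly independent.
\end{proof}

\begin{proposition} \label{regular}
Every regular $N \in \calZ$ with $N \not\simeq M$ has a gluing in
$\calZ$.
\end{proposition}

\begin{proof}
Suppose that $N \in \calZ$ is regular and has no gluing in $\calZ$.
Gluing preserves composition factors, so by (Z2) we may apply
Lemma~\ref{tube}(2) to each $N_{\lambda_i}$. Thus $N_{\lambda_i}$ is
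the sum of a rigid object and an object determined by $V_i$ and
$m_{\lambda_i}(M)$. For any other $\lambda$, the object $N_\lambda$
has no gluing and its indecomposable summands are shorter than
$r_\lambda$, so it is rigid. The rigid parts are determined by their
composition factors. Hence there is only one such $N$ up to
isomorphism, and $M$ is one.
\end{proof}

We can now finish the proof. The components of $\calZ_0$ have
codimension $p + 1$ by Proposition~\ref{nonregular}, while those of
$\calZ$ have codimension at most $p$. So the regular points are dense
in $\calZ$. Gluing increases the dimension of the orbit, so repeated
use of Proposition~\ref{regular} shows that they all lie in
$\ol{\calO(M)}$. Thus $\calZ = \ol{\calO(M)}$. Its codimension is
$p$, since one more equation cuts out $\calZ_0 \neq \varnothing$.

The scheme defined by $f_1, \ldots, f_p$ is therefore irreducible and
Cohen--Macaulay. It is smooth at the points found in
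Proposition~\ref{nonregular}, so it is reduced
\cite[Theorem~18.15]{Eis}. Hence $\ol{\calO(M)}$ is a complete
intersection.

By Serre's criterion it remains to exclude a component $\calC$ of the
singular locus of codimension one in $\calZ$. Each component of
$\calZ_0$ contains a smooth point of $\calZ$, so
$\calC \not\subseteq \calZ_0$. By (Z2) there are only finitely many
orbits in $\calZ \setminus \calZ_0$. Hence $\calC = \ol{\calO(N)}$
for a regular $N$. By Proposition~\ref{regular}, $N$ has a gluing in
$\calZ$, and for dimension reasons this gluing is $M$. Then $N$ is a
smooth point by Lemma~\ref{smooth}, a contradiction. \qed

\section{Proof of Theorem~\ref{general}} \label{s:general}

Let $A$ be a tame concealed-canonical algebra, given by a quiver and
a minimal set of relations. We quote the following from
\cite{R84, LP}. The algebra $A$ is tame concealed or tubular, and has
global dimension at most two. The quadratic Euler form is positive
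semidefinite. Its radical has rank one in the first case and two in
the second, and it contains a sincere vector. Every non-zero
dimension vector in the radical belongs to an indecomposable module.
By~\cite{Bo83}, the Euler form, which now includes the term
$[X, Y]^2$, is
\[
\langle \bx, \by \rangle = \sum_i x_i y_i
- \sum_{\text{arrows } i \to j} x_i y_j
+ \sum_{\text{relations } i \to j} x_i y_j.
\]
The relations define a subscheme $\rep_A(\bd) \subseteq \rep(\bd)$ by
$n := \sum_{\text{relations}} d_i d_j$ equations. Put
$e := \dim \rep(\bd) - n$. The tangent space at $N$ is the space of
cocycles, which has dimension $e + [N, N]^2$. So $\rep_A(\bd)$ is
smooth of dimension $e$ at $N$ whenever $[N, N]^2 = 0$.

\subsection*{Reduction}
Let $M \neq 0$ be as in Theorem~\ref{general} and $\bd := \bdim M$.
As in~\cite{Bob}, we start from two results of~\cite{BS}. First, the
variety of $A$-modules of dimension vector $\bd$ is an irreducible
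normal complete intersection. This settles the case of rigid $M$,
where $\calO(M)$ is open and $\langle \bd, \bd \rangle > 0$. Second,
if $M$ is not rigid, then its summands lie in a sincere separating
family of tubes over a convex concealed-canonical subalgebra $A'$.
Replacing $A$ by $A'$ changes neither $\ol{\calO(M)}$ nor whether
$\bd$ is singular. If $\bd$ is singular, then $\bx$ and $\bd$ span
the radical rationally, so $\bd$ is sincere and $A' = A$. We may thus
assume that $A' = A$.

Define $\bh$ by (F2) for this family of tubes, and keep the
terminology based on the defect. Then (F1) and (F2) hold.
Preprojective and regular modules have projective dimension at most
one, and regular and preinjective modules have injective dimension at
most one~\cite{LP}. Also (F3) holds, except that $P$ is only
preprojective. Indeed, the tubes correspond under tilting to the
torsion sheaves on a weighted projective line, and one takes the
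pencil $\mathcal{L} \to \mathcal{L}(\vec{c})$ for a sufficiently
positive line bundle $\mathcal{L}$; see~\cite{GL, LP}. Since $M$ is
regular, not rigid and has no gluing, $p \geq 1$.

We take $\calZ$ and $\calZ_0$ inside $\rep_A(\bd)$, and extend the
determinants to $\rep(\bd)$ by lifting their entries to the path
algebra. In Sections~\ref{s:varieties}--\ref{s:proof} only two proofs
need a change.

\subsection*{Changes to Proposition~\ref{pencil}}
Let $C$ be the cokernel of $u + tv \colon P[t] \to L[t]$. It is free
over $k[t]$, since all its specializations have the same dimension.
Choose a projective cover $P_0 \to L$, and let $K$ be the kernel of
$P_0[t] \to C$. The specializations of $K$ are projective with a
common dimension vector, so they are isomorphic to a fixed $P_1$.
Hence $K / (\operatorname{rad} A) K$ is free over $k[t]$ at each
vertex, and lifting a basis gives $K \simeq P_1[t]$.

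The resolution $0 \to P_1[t] \to P_0[t] \to C \to 0$ yields a square
matrix whose determinant $D(N) \in k[t]$ has the values
$c^{C_\lambda}(N)$. As before, $D(N) = 0$ for non-regular $N$. For
regular $N$ the cokernel of this matrix is
$\Ext^1_{A[t]}(C, N[t])$. This is also the cokernel of the square
matrix $\Hom(u + tv, N)$, because $[L, N]^1 = 0$. So the two
determinants agree up to a non-zero scalar. The form
$\det \Hom(xu + yv, N_\lambda)$ has degree
$\langle P, N_\lambda \rangle$ and no root other than $\lambda$.
Homogenizing $D(N)$ to degree $\langle P, \bd \rangle$ therefore
gives~\eqref{product} again.

\subsection*{Changes to Proposition~\ref{nonregular}}
If $\bx$ lies in the radical, then
$\langle S, \bx \rangle = -\langle \bx, \tau S \rangle =
\langle \tau S, \bx \rangle$ for every simple object $S$ of a tube.
Hence
\begin{equation} \label{radical}
\langle S_{\lambda, j}, \bx \rangle
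= -\langle \bx, S_{\lambda, j} \rangle = \partial \bx / r_\lambda.
\end{equation}
If in addition $\partial \bx \neq 0$, then $A$ is tubular, some
$r_\lambda$ exceeds one, and so $|\partial \bx| \geq 2$.

Choose $N = U \oplus I$ and $H$ as before. In place
of~\eqref{estimate} we get
\[
p + 1 \geq \dim H = [I, U]^2 + \langle I, I \rangle
+ p \, \partial I - \langle I, \bd - p \bh \rangle.
\]
The four terms are non-negative, and
$\langle I, I \rangle \geq 1$ or $\partial I \geq 2$. Thus
$\dim H = p + 1$ and $[N, N]^2 = [I, U]^2 = 0$, so $\rep_A(\bd)$ is
smooth of dimension $e$ at $N$. Since $\calZ_0$ meets $N + H$ only in
$N$, the chosen component has dimension $e - p - 1$. As in
Section~\ref{s:proof}, it follows that $\calZ = \ol{\calO(M)}$ and
$\dim \calZ = e - p$.

If $\partial I = 1$, then the $f_i$ are again independent linear
forms on $H$. The only alternative is
\[
\langle I, I \rangle = 0, \qquad \partial I = 2, \qquad p = 1,
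\qquad \langle I, \bd - \bh \rangle = 0.
\]
Then $\bd = \bh$ by~\eqref{radical}, and $\bd$ is singular. So for
non-singular $\bd$ the end of Section~\ref{s:proof}, applied to the
$n + p$ equations of $\calZ$, shows that $\ol{\calO(M)}$ is a normal
complete intersection.

\subsection*{Singular dimension vectors}
Let $\bd$ be singular. As $\bd$ lies in the radical and
$\partial \bd = 0$, formulas \eqref{radical} and~\eqref{euler} give
$\bd = p \bh$. Replacing $\bx$ by $\bd - \bx$ if necessary, we have
$p \, \partial \bx = 2$. Hence $p = 1$, $\partial \bx = 2$, and all
tubes have rank at most two. By Lemma~\ref{tube}, $M$ is
indecomposable of length equal to the rank $r$ of its tube, and $V_1$
is its socle. In particular, $\tau M \simeq M$ if and only if
$r = 1$.

Let $r = 2$. If $\partial I = 2$ above, then $f_1$ has degree
$\langle V_1, I \rangle = 1$ on the plane $H$. It is non-zero there,
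since $f_0$ alone cannot cut out the origin. So every component of
$\calZ_0$ contains a smooth point of the scheme defining $\calZ$, and
$\calZ$ is a normal complete intersection as before.

Let $r = 1$, so that $f_1 = c^M$. Take a tangent vector $\zeta$ at
$M$ representing a non-split self-extension. The matrix defining
$c^M$ has corank one at $M$. If its determinant vanished at
$M + \varepsilon \zeta$, the identity of $M$ would lift, as in the
proof of Lemma~\ref{smooth}, and the extension would split. So
$df_1(\zeta) \neq 0$. Since $[M, M]^2 = 0$, the scheme defining
$\calZ$ is smooth at $M$. It is therefore reduced, and $\calZ$ is a
complete intersection.

To see that $\calZ$ is not normal, consider the variety of pairs
$(N, N')$, where $N \in \rep_A(\bd)$ and $N'$ is a submodule of
dimension vector $\bx$. The subspaces $N'$ depend on
$\sum_i x_i (d_i - x_i)$ parameters. Their invariance removes
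$\sum_{\text{arrows}} x_i (d_j - x_j)$ matrix entries and makes
$\sum_{\text{relations}} x_i (d_j - x_j)$ of the $n$ equations
vacuous. So each component has dimension at least
$e + \langle \bx, \bd - \bx \rangle = e - 2$.

Take indecomposable modules $I'$ and $U'$ of dimension vectors $\bx$
and $\bd - \bx$. Their defects are $2$ and $-2$, so
$\Hom(I', U') = 0$. This is the tangent space at $I'$ to the fibre of
$(N, N') \mapsto N$ over $U' \oplus I'$. Hence the image of that
projection has dimension at least $e - 2 = \dim \calZ - 1$. On the
image we have $[M, N] \geq [M, N'] \geq \partial \bx = 2$, so both
$f_1$ and $df_1$ vanish there. Thus $\calZ$ is singular in
codimension one. \qed

\end{document}
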